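# Extremal components of a measure and its dual: an index formula, a classification, and a quantum analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli and Bercovici proved that $\operatorname{ext}(\mu)+\operatorname{ext}(\mu^*)=\operatorname{att}(\mu)+1$ for every rigid measure $\mu$. We prove an exact formula for all measures, rigid or not. In the rigid case we show that the extremal components of $\mu$ and $\mu^*$ give a complete exceptional sequence for a star quiver. This yields a classification and an enumeration of rigid measures. We also extend the identity to all acyclic quivers and to rigid tuples of unitary matrices.

## 1. Introduction

### Setting

We follow [AB]. Fix unit vectors $w_1,w_2,w_3$ in the plane with sum $0$, indexed modulo 3. A *measure* is a finite plane graph whose edges are segments or rays parallel to some $w_j$ (edges of *type* $j$), each with a positive density. The vertices are the branch points, including crossings. At each vertex $v$, the difference $\delta_j^+(v)-\delta_j^-(v)$ must be independent of $j$, where $\delta_j^\pm(v)$ is the density in the direction $\pm w_j$. This is the *balance condition*.

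Use coordinates with $\xi_1+\xi_2+\xi_3=r$ in which motion along $w_j$ fixes $\xi_j$, raises $\xi_{j-1}$ and lowers $\xi_{j+1}$ at unit speed. Put $\triangle_r=\{\xi\ge0\}$. The cone $\mathcal M_r$ consists of the measures with all vertices in $\triangle_r$ and all rays pointing in the directions $w_j$. For $\mathcal M_r^*$ the rays point in the directions $-w_j$.

Let $0\neq\mu\in\mathcal M_r$. A ray of type $j$ has a constant coordinate $\xi_j\in[0,r]$, and it is *attached* if this coordinate is positive. If there are $q_j$ attached rays of type $j$, we call $q=(q_1,q_2,q_3)$ the *shape* of $\mu$. The number of attachment points of [AB] is $\operatorname{att}(\mu)=q_1+q_2+q_3$. The total density $\omega$ of the rays of type $j$ does not depend on $j$. The *exit data* are the positions and densities of the rays, and $\mu$ is *rigid* if no other measure has the same exit data.

Inflating $\mu$ to a puzzle and deflating it the other way gives the dual $\mu^*\in\mathcal M^*_\omega$. This invertible operation exchanges lengths and densities [AB, §2].

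Two measures are *homologous* if their subdivisions of their triangles are isomorphic by a map preserving directions and supports. They are *strictly homologous* if densities are preserved as well.

### Previous results

**Theorem** (Angiuli–Bercovici [AB]). *Let $\mu$ be rigid, and let $\operatorname{ext}$ denote the number of extremal summands. Then*
$$\operatorname{ext}(\mu)+\operatorname{ext}(\mu^*)=\operatorname{att}(\mu)+1.\tag{1}$$

This is the strongest form I know, and it is the form used by Bercovici and Li [BL] in their enumeration of extreme rigid honeycombs. The closest related results are these.

* The decomposition of a rigid measure into linearly independent extremal summands is from [BCDLT]. By [BLT], the summands of one rigid measure are triangular for a certain bilinear form.
* For quivers, Derksen and Weyman [DW2] showed that the stable summands of one dimension vector form a Schur sequence; see also [Ch]. Schofield [Sc] described the semi-invariants of a prehomogeneous dimension vector through a perpendicular category.
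* Belkale and Kiers [BK] studied faces of eigencones through related ramification divisors. Belkale [Be] showed that strange duality matches irreducible rigid unitary local systems with certain vertices of the multiplicative eigenvalue polytope.

### New results

Let $T_q$ be the star quiver with centre $c$ and arms
$$(j,1)\to(j,2)\to\dots\to(j,q_j)\to c .$$
It has $n=\operatorname{att}(\mu)+1$ vertices. The Euler form of an acyclic quiver is the nondegenerate form
$$\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_{x\to y}\alpha(x)\beta(y).$$
For $\gamma\in\mathbb R^n$ put $\gamma(j,0)=0$ and $\gamma(j,q_j+1)=\gamma(c)$. We encode the exit data by two vectors $\alpha,\beta$ that increase weakly along the arms, with $\alpha(c)=\omega$ and $\beta(c)=r$:

> **(E)** The rays of $\mu$ of type $j$ have coordinates $\beta(c)-\beta(j,i)$ and densities $\alpha(j,i)-\alpha(j,i-1)$, for $1\le i\le q_j+1$.

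Rays of density zero are omitted. Duality transposes these data: on the corresponding side, $\mu^*$ has rays at positions $\alpha(j,i)$ with densities $\beta(j,i+1)-\beta(j,i)$, for $0\le i\le q_j$. Thus $\alpha$ and $\beta$ list partial sums of the exit densities of $\mu$ and $\mu^*$, respectively.

Let $\mathcal S(\mu)$ be the space of real-valued balanced densities on the edges of $\mu$. The same partial sums define linear maps
$$\partial:\mathcal S(\mu)\to\mathbb R^n,\qquad \partial^*:\mathcal S(\mu^*)\to\mathbb R^n .$$
The nonnegative elements of $\mathcal S(\mu)$ form a full-dimensional cone whose extreme rays are the extremal measures supported in $\operatorname{supp}\mu$. For arbitrary $\mu$ we therefore define
$$\operatorname{ext}(\mu)=\dim\mathcal S(\mu).$$
This is the maximal number of linearly independent extremal components of $\mu$, and for rigid $\mu$ it is the number in (1). Let $h(\mu)$ be the dimension of the subspace of $\mathcal S(\mu)$ on which all exit densities vanish.

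**Theorem A (all measures).** *For every nonzero $\mu\in\mathcal M_r$,*
$$\operatorname{im}\partial^*=\{y:\langle x,y\rangle=0\text{ for all }x\in\operatorname{im}\partial\}.$$
*Consequently*
$$\operatorname{ext}(\mu)+\operatorname{ext}(\mu^*)=\operatorname{att}(\mu)+1+h(\mu)+h(\mu^*).$$

If $\mu$ is rigid, so is $\mu^*$. Then both correction terms vanish and we recover (1).

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. It is *exceptional* if it is the wide subcategory generated by an exceptional sequence, possibly empty. Put
$$\mathcal A^\perp=\{M:\operatorname{Hom}(\mathcal A,M)=\operatorname{Ext}^1(\mathcal A,M)=0\},$$
and define ${}^\perp\mathcal A$ dually. Call an exceptional $\mathcal A\subset\operatorname{rep}T_q$ *central* if all simple objects of $\mathcal A$ and of $\mathcal A^\perp$ are nonzero at $c$.

**Theorem B (classification).** *Let $q\ne0$. There is a bijection $\mu\mapsto\mathcal A$ from homology classes of rigid measures of shape $q$ to central exceptional subcategories of $\operatorname{rep}T_q$, with the following property. Scale all extremal components to have coprime integer densities. Then:*

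* *$\partial$ maps the components of $\mu$ bijectively to the dimension vectors of the simple objects of $\mathcal A$;*
* *$\partial^*$ maps the components of $\mu^*$ bijectively to the dimension vectors of the simple objects of $\mathcal A^\perp$.*

*In particular, these vectors come from a complete exceptional sequence and form a $\mathbb Z$-basis of $\mathbb Z^{\operatorname{att}(\mu)+1}$.*

Identity (1) counts the elements of this basis. By Speyer and Thomas [ST, Theorem 1.1], the basis becomes the set of $c$-vectors of a cluster once the vectors coming from $\mu$ are negated. Corollary 4.3 counts the homology classes.

For dimension vectors of an acyclic quiver, put $\theta_\beta=-\langle\cdot,\beta\rangle$ and $\theta^\alpha=\langle\alpha,\cdot\rangle$. Let $\alpha\circ\beta$ be the dimension of the space of semi-invariants of weight $\theta_\beta$ on representations of dimension $\alpha$. These numbers generalize Littlewood–Richardson coefficients.

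**Theorem C (all acyclic quivers).** *Let $\alpha+\beta$ be positive at all $n$ vertices. Then $\alpha\circ\beta=1$ if and only if there is an exceptional subcategory $\mathcal A$ such that*
$$\alpha=\sum_{i=1}^k a_i\,\underline{\dim}\,V_i,\qquad\beta=\sum_{j=1}^l b_j\,\underline{\dim}\,W_j,\qquad a_i,b_j\in\mathbb Z_{>0},$$
*where the $V_i$ and $W_j$ are all the simple objects of $\mathcal A$ and $\mathcal A^\perp$. These sums are the $\theta_\beta$-stable and $\theta^\alpha$-stable decompositions, so $\mathcal A$ is unique, and $k+l=n$.*

For the quantum analogue, let $\lambda^1,\dots,\lambda^m$ be partitions with $\omega$ parts in $[0,r]$, where $\omega,r\ge1$. Let $d,d'$ be integers with $\sum|\lambda^j|=d\omega+d'r$, and write $\zeta_t=e^{2\pi i/t}$. Let $\mathcal U$ be the set of tuples in $U(\omega)^m$, up to simultaneous conjugation, such that
$$U_1\cdots U_m=\zeta_r^{\,d}I,\qquad U_j\text{ has eigenvalues }\zeta_r^{\lambda^j_1},\dots,\zeta_r^{\lambda^j_\omega}.$$
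Define the strange dual $\mathcal U'$ by transposing the partitions and exchanging $\omega\leftrightarrow r$ and $d\leftrightarrow d'$. Write $\operatorname{irr}$ for the number of inequivalent irreducible summands of a tuple.

**Theorem D (unitary tuples).** *Suppose $\mathcal U=\{U\}$, and let $U_j$ have $p_j$ distinct eigenvalues. Then $\mathcal U'$ is a single point $U'$, and*
$$\operatorname{irr}(U)+\operatorname{irr}(U')=2+\sum_{j=1}^m(p_j-1).$$

That $\mathcal U'$ is a point is known from strange duality and the quantum Fulton theorem, and Belkale's correspondence concerns the case $\operatorname{irr}(U)=1$ [Be]. To my knowledge, Theorems A–C and the general identity in Theorem D are new.

## 2. The index formula

The idea is the classical duality between stresses and motions of a framework, which goes back to Maxwell. We use one property of the puzzle construction, which does not involve rigidity [AB, §§2–3].

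> **(P)** The map $\nu\mapsto\nu^*$ is a bijection from the measures strictly homologous to $\mu$ onto the measures with the same support as $\mu^*$. The densities of $\nu^*$ are the side lengths of the polygons into which $\nu$ cuts its triangle.

**Lemma 2.1.** *A vertex $v$ of $\mu$ with $\xi_j(v)=0$ is joined by edges of type $j$ to an unattached ray of type $j$.*

*Proof.* The direction $-w_{j+1}$ leaves $\triangle_r$ at $v$, so $\delta^-_{j+1}(v)=0$. If $\delta_j^+(v)=0$, balance gives $-\delta_j^-(v)=\delta^+_{j+1}(v)$. Both sides then vanish, and $v$ is not a branch point. Hence an edge leaves $v$ in the direction $w_j$. Follow it and repeat. ∎

**Proof of Theorem A.** Given $y\in\mathbb R^n$, put $\rho=y(c)$. For the $i$-th attached ray $f$ of type $j$ put $x_f=\rho-y(j,i)$. For an unattached ray put $x_f=0$. Consider the following system in unknowns $p_{v,j}$, three for each vertex $v$:
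$$\begin{aligned}
p_{v,1}+p_{v,2}+p_{v,3}&=\rho&&\text{for each vertex }v,\\
p_{u,j}-p_{v,j}&=0&&\text{for each edge from $u$ to $v$ in the direction }w_j,\\
p_{v,j}&=x_f&&\text{for each ray $f$ of type $j$ starting at }v.
\end{aligned}\tag{2}$$
Let $L$ be the vector space of pairs $(y,p)$ satisfying (2).

*Step 1: $L\cong\mathcal S(\mu^*)$.* A measure strictly homologous to $\mu$ gives a point of $L$, consisting of its vector $\beta$ and the coordinates of its vertices. The measure is determined by this point.

Conversely, take a point of $L$ close to that of $\mu$. Place the vertices at the points $p_v$ and keep the old directions and densities. The graph is still embedded, because edges of $\mu$ without a common vertex are at positive distance. Positive coordinates of vertices stay positive. Zero coordinates stay zero, by Lemma 2.1 and (2). So we obtain a measure in $\mathcal M_\rho$ that meets the boundary of its triangle in the same pattern as $\mu$. It is strictly homologous to $\mu$.

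Side lengths are linear functions on $L$. By (P), they define a linear map that takes a subset of $L$ with nonempty interior bijectively onto the open cone of positive elements of $\mathcal S(\mu^*)$. This map is therefore an isomorphism $L\cong\mathcal S(\mu^*)$, and under it $\partial^*$ becomes $(y,p)\mapsto y$. Hence $y\in\operatorname{im}\partial^*$ if and only if (2) is solvable.

*Step 2: solvability.* A linear system is solvable if and only if every linear combination of its equations with zero left side has zero right side. Multiply the equation of each vertex $v$ by $t_v$, multiply the equation of each edge or ray $f$ by $-s_f$, and add. The coefficient of $p_{v,j}$ is
$$t_v-\delta_j^+(s,v)+\delta_j^-(s,v).$$
These coefficients all vanish exactly when $s\in\mathcal S(\mu)$ and $t_v$ is the common value in the balance condition at $v$. In that case the bounded edges cancel in $\sum_v t_v$, so this sum is the total density $(\partial s)(c)$ of the rays of one type. The right side of the combination is
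$$\rho\,(\partial s)(c)-\sum_{\text{rays }f}s_fx_f=\langle\partial s,y\rangle,$$
by summation by parts along the arms. This proves the first assertion.

It follows that $\operatorname{rank}\partial+\operatorname{rank}\partial^*=n$. The kernels of $\partial$ and $\partial^*$ have dimensions $h(\mu)$ and $h(\mu^*)$, which gives the formula. ∎

**Corollary 2.2.** *Let $\mu\in\mathcal M_r$ be any nonzero measure.*

1. *Identity (1) holds if and only if each of $\mu,\mu^*$ is an extreme point of the convex set of measures sharing its exit data.*
2. *Some measure with the same exit data as $\mu$ satisfies (1).*
3. *If $\mu$ and $\mu^*$ are both extremal, then $\operatorname{att}(\mu)=1$.*

Part 3 removes the rigidity hypothesis from [BCDLT, Proposition 5.2].

*Proof.* Part 1 holds because $h=0$ characterizes extreme points. Part 3 follows from Theorem A, since the trace identity $\langle\alpha,\beta\rangle=0$ forces $\operatorname{att}(\mu)\geq1$.

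For part 2, choose $\nu$ with the given exit data and with the fewest parallelograms in its puzzle. The parallelograms correspond to the edges that meet the triangle in a segment. If $h(\nu)>0$, adding a suitable element of $\ker\partial$ deletes a bounded edge and keeps all densities nonnegative. This contradicts minimality. The same argument applies to $\nu^*$, which has the same puzzle. ∎

The correction terms are unbounded. For a nondegenerate $GL_N$ honeycomb with its vertices inside the triangle, each bounded hexagon can be inflated independently, and $h(\mu^*)=\binom{N-1}{2}$.

## 3. Stable summands in hereditary categories

We work over $\mathbb C$. Let $\mathcal H$ be the category of representations of an acyclic quiver (case Q) or of coherent sheaves on a weighted projective line (case X). Then $K_0(\mathcal H)\cong\mathbb Z^n$ carries the Euler form $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. Nonzero objects have nonzero classes.

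Let $\theta$ be a linear form on $K_0(\mathcal H)$. An object $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(M')\le0$ for all $M'\subset M$. A nonzero semistable object is *stable* if the inequality is strict for $0\ne M'\neq M$. A direct sum of stable objects is *polystable*. The semistable objects form a wide subcategory whose simple objects are the stable ones.

We use two standard facts.

**(H1)** Let $V_1,\dots,V_k$, with $k\ge1$, satisfy $\operatorname{End}V_s=\mathbb C$, $\operatorname{Hom}(V_s,V_t)=0$ for $s\ne t$, and $\operatorname{Ext}^1(V_s,V_t)=0$ for $s\le t$. In case X assume that they are vector bundles. The objects filtered by the $V_i$ form an exceptional subcategory $\mathcal A$ with simple objects $V_i$. In case Q every nonzero exceptional subcategory arises in this way.

Both $\mathcal A$ and $\mathcal B=\mathcal A^\perp$ are wide and are equivalent to representation categories of acyclic quivers. Moreover,
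$$\mathcal A={}^\perp\mathcal B,\qquad K_0(\mathcal H)=K_0(\mathcal A)\oplus K_0(\mathcal B).$$
Every object $M$ fits into an exact sequence
$$0\to A'\to N\to M\to A'',\qquad A',A''\in\mathcal A,\quad N\in{}^\perp\mathcal A.\tag{3}$$

For case Q see [GL, Sc, CB1]. Case X reduces to it by the theorem of Hübner and Lenzing that the perpendicular category of an exceptional bundle is the module category of a finite-dimensional hereditary algebra; see [Me]. Sequence (3) is the cohomology sequence of the decomposition triangle of $M$ for the admissible subcategory of $D^b(\mathcal H)$ generated by $\mathcal A$ [Bo].

**(H2)** (Auslander–Reiten and Serre duality.) If $N$ has no nonzero projective summand, then
$$\operatorname{Hom}(N,M)\cong\operatorname{Ext}^1(M,\tau N)^*,\qquad\operatorname{Ext}^1(N,M)\cong\operatorname{Hom}(M,\tau N)^*.$$
In case X there are no nonzero projectives.

In the setting of (H1), let $W_1,\dots,W_{n-k}$ be the simple objects of $\mathcal B$, and let $P_j$ be the projective cover of $W_j$ in $\mathcal B$. Then $\langle P_j,W_{j'}\rangle=\delta_{jj'}$.

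**Lemma 3.1.** *Let $\alpha=\sum a_i[V_i]$ and $\beta=\sum b_j[W_j]$, with nonnegative integer coefficients.*

*(a) If all $a_i>0$, then every $W_j$ is $\theta^\alpha$-stable, and $\bigoplus W_j^{b_j}$ is the only $\theta^\alpha$-polystable object of class $\beta$.*

*(b) If all $b_j>0$, then every $V_i$ is $\theta_\beta$-stable, and $\bigoplus V_i^{a_i}$ is the only $\theta_\beta$-polystable object of class $\alpha$.*

*Proof.* (a) If $W'\subset W_j$, then $\operatorname{Hom}(V_i,W')=0$ for all $i$. Hence
$$\theta^\alpha(W')=-\sum a_i\dim\operatorname{Ext}^1(V_i,W')\le0.$$
Equality holds exactly when $W'\in\mathcal B$, that is, when $W'$ is $0$ or $W_j$. So $W_j$ is stable.

Write any polystable object of class $\beta$ as $Z\oplus\bigoplus W_j^{b'_j}$, where no stable summand of $Z$ is one of the $W_j$. Then $\operatorname{Hom}(\mathcal B,Z)=0$, so $b_j-b_j'=\langle P_j,Z\rangle\le0$. The object $Z\oplus\bigoplus W_j^{b_j'-b_j}$ has class zero, so it is zero.

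(b) A quotient $V''$ of $V_i$ has $\operatorname{Hom}(V'',W_j)=0$ for all $j$. Hence $\theta_\beta(V'')\ge0$, with equality exactly when $V''\in{}^\perp\mathcal B=\mathcal A$. So $V_i$ is stable. Uniqueness follows as in (a), using the projective objects of $\mathcal A$. ∎

The main point is the following converse, which says that every simple object of $\mathcal B$ occurs in $\beta$.

**Proposition 3.2.** *Let $\alpha,\beta\in K_0(\mathcal H)$ with $\alpha\ne0$. In case Q assume $\beta(x)>0$ whenever $\alpha(x)=0$. In case X assume that $\theta_\beta$ is positive on all simple sheaves.*

*Suppose there is exactly one $\theta_\beta$-polystable object $V=\bigoplus_{i=1}^kV_i^{a_i}$ of class $\alpha$, where the $V_i$ are pairwise nonisomorphic stable objects and $a_i>0$. Then the $V_i$, suitably ordered, satisfy (H1), and*
$$\beta=\sum_{j=1}^{n-k}b_j[W_j]\qquad\text{with all }b_j>0.$$

*Proof.* In case X a semistable sheaf has no simple subsheaf, so it is a vector bundle. Semistability is then a parabolic slope condition, as in Section 5. In both cases semistability is open in families, and semistable objects have Jordan–Hölder filtrations.

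*Step 1: the $V_i$ satisfy (H1).* For quivers this is known [DW2]; the following argument covers both cases. Put $\gamma=\sum[V_i]$ and $e_{st}=\dim\operatorname{Ext}^1(V_s,V_t)$.

If $Z$ is polystable of class $\gamma$, then $Z\oplus\bigoplus V_i^{a_i-1}\cong V$, so $Z\cong\bigoplus V_i$. Thus every semistable object of class $\gamma$ has Jordan–Hölder factors $V_1,\dots,V_k$ in some order. Since $\mathcal H$ is hereditary, these objects form a nonempty smooth stack of dimension
$$-\langle\gamma,\gamma\rangle=-k+\sum_{s,t}e_{st}.$$
For a fixed order, consider the stack of filtrations $0=M_0\subset\dots\subset M_k$ with $M_t/M_{t-1}\cong V_t$. It is an iterated vector bundle stack over $(B\mathbb G_m)^k$, of dimension
$$-k-\sum_{s>t}\langle V_s,V_t\rangle=-k+\sum_{s>t}e_{st}.$$
The $k!$ stacks of this kind map representably to the first stack and cover it. So one of them has dimension at least $-\langle\gamma,\gamma\rangle$. For that order, $e_{st}=0$ whenever $s\le t$.

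*Step 2: $\beta\in K_0(\mathcal B)$.* Write $\beta=\beta_{\mathcal A}+\beta_{\mathcal B}$ according to (H1). Then $\langle V_i,\beta_{\mathcal A}\rangle=\langle V_i,\beta\rangle=0$ for all $i$. The matrix $(\langle V_s,V_t\rangle)$ is unitriangular, so $\beta_{\mathcal A}=0$. Hence $\beta=\sum b_j[W_j]$ with $b_j=\langle P_j,\beta\rangle$.

*Step 3: $b_j>0$.* Apply (3) to $M=P_j$. We claim that $N$ is projective in $\mathcal H$.

Suppose $N_0$ is a nonprojective indecomposable summand of $N$. Since $N_0\in{}^\perp\mathcal A$, (H2) gives $\tau N_0\in\mathcal B$. As $P_j$ is projective in $\mathcal B$,
$$\operatorname{Hom}(N_0,P_j)\cong\operatorname{Ext}^1(P_j,\tau N_0)^*=0.$$
So $N_0$ embeds in $A'$, contradicting $N_0\in{}^\perp\mathcal A$. This proves the claim.

Let $Y$ be the image of $P_j$ in $A''$. Since $\langle A',\beta\rangle=0$,
$$b_j=\langle N,\beta\rangle+\langle Y,\beta\rangle.$$
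In case X we have $N=0$. In case Q, $\operatorname{Hom}(N,V)=0$ shows that $N$ is a sum of indecomposable projectives $P(x)$ with $\alpha(x)=0$, and for these $\langle P(x),\beta\rangle=\beta(x)>0$. So the first term is nonnegative, and it vanishes only if $N=0$.

The second term is nonnegative because $A''$ is semistable. If it vanishes, then $Y$ is a semistable subobject of $A''$. Its stable factors are then among the $V_i$, so $Y\in\mathcal A$.

Thus $b_j\ge0$, and $b_j=0$ would give $P_j\cong Y\in\mathcal A\cap\mathcal A^\perp=0$, which is false. ∎

**Proof of Theorem C.** The case $\alpha=0$ is trivial, with $\mathcal A=0$. Otherwise we use three known results.

* The $\theta_\beta$-polystable representations of dimension $\alpha$ are the points of $\operatorname{Proj}R$, where $R$ is the graded domain of semi-invariants with $\dim R_t=\alpha\circ t\beta$ (King [Ki]).
* We have $\alpha\circ\beta\ne0$ if and only if some $V,W$ of dimensions $\alpha,\beta$ satisfy $\operatorname{Hom}(V,W)=\operatorname{Ext}^1(V,W)=0$ [DW1].
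* If $\alpha\circ\beta=1$, then $s\alpha\circ t\beta=1$ for all $s,t\ge1$. This is the generalized Fulton theorem, proved in [DW2] following Belkale.

If $\alpha\circ\beta=1$, then $\operatorname{Proj}R$ is a point, and Proposition 3.2 gives the two sums.

Conversely, suppose the two sums are given. Lemma 3.1 shows that they are the stable decompositions and that $\operatorname{Proj}R$ is a point. Hence $\alpha\circ\beta\le1$. The pair $\bigoplus V_i^{a_i}$, $\bigoplus W_j^{b_j}$ shows that $\alpha\circ\beta\neq0$. Finally, $k+l=n$ by (H1). ∎

## 4. Classification of rigid measures

Fix $q\ne0$. Call $\gamma\in\mathbb R^n$ *monotone* if $\gamma(c)>0$ and $\gamma(j,i)\le\gamma(j,i+1)$ for $0\le i\le q_j$. For monotone $\alpha,\beta$, let $\mathcal M(\alpha,\beta)\subset\mathcal M_{\beta(c)}$ be the set of measures with exit data (E), where coinciding rays are merged. These data have shape $q$ exactly when
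$$\alpha(j,i-1)<\alpha(j,i)\quad\text{and}\quad\beta(j,i)<\beta(j,i+1)\qquad(1\le i\le q_j).\tag{4}$$

A *lattice measure* has integer densities and integer vertex coordinates. Its dual is again a lattice measure. We need two known facts.

**(K1)** If $\alpha,\beta$ are integral and monotone and $\langle\alpha,\beta\rangle=0$, then $\mathcal M(\alpha,\beta)$ contains exactly $\alpha\circ\beta$ lattice measures.

Indeed, let $\lambda^j$ have $\beta(j,i+1)-\beta(j,i)$ columns of height $\alpha(j,i)$. Both numbers equal the dimension of the $SL_{\alpha(c)}$-invariants in $V_{\lambda^1}\otimes V_{\lambda^2}\otimes V_{\lambda^3}$. For measures this is the honeycomb rule [KT]. For $\alpha\circ\beta$ it follows from the Cauchy formula, as in [DW1].

**(K2)** The dual of a rigid measure is rigid, and so is every measure homologous to a rigid measure ([KTW]; [AB, §§2–3]).

By Section 2, the measures homologous to a given $\nu$ and close to it are parametrized by an open subset of $\mathcal S(\nu)\times L$. This space and the linear map to the exit data $(\alpha,\beta)$ are defined over $\mathbb Q$. In particular, every homology class contains a lattice measure.

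**Lemma 4.1.** *A lattice measure $\mu\in\mathcal M(\alpha,\beta)$ of shape $q$ is rigid if and only if $\alpha\circ\beta=1$.*

*Proof.* Rigidity gives $\alpha\circ\beta=1$ by (K1). If $\mu$ is not rigid, choose $\nu\neq\mu$ in $\mathcal M(\alpha,\beta)$. By the preceding paragraph we can perturb $\nu$ to a rational measure with the same exit data. Clearing denominators gives $t\alpha\circ t\beta\ge2$ for some $t$. So $\alpha\circ\beta\ne1$ by the generalized Fulton theorem. ∎

Next we describe central subcategories. Decomposing a representation of $T_q$ along an arm shows that each indecomposable is of one of two kinds:

* it is nonzero at $c$ and all its arrows are injective; or
* it is an *interval* $[i,i']$, one-dimensional at $(j,i),\dots,(j,i')$ and zero elsewhere.

Let $E_x$ be the simple representation at an arm vertex $x$. Add a formal arrow $0\to M(j,1)$ at the tip of each arm. Then $M\in E_x^\perp$ if and only if the arrow out of $x$ is bijective. Likewise, $M\in{}^\perp E_x$ if and only if the arrow into $x$ is bijective.

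**Lemma 4.2.** *An exceptional $\mathcal A$ is central if and only if no $E_x$ with $x\neq c$ lies in $\mathcal A$ or $\mathcal A^\perp$.*

*Proof.* Necessity is clear. If $\mathcal A$ is not central, take a shortest interval $[i,i']$ lying in $\mathcal A$ or $\mathcal A^\perp$. Suppose $i<i'$. We drop the arm index.

Assume first that $[i,i']\in\mathcal A$. Its projective resolution shows that $W(i)\to W(i'+1)$ is bijective for every indecomposable $W\in\mathcal A^\perp$. We claim that $W(i)\to W(i+1)$ is also bijective. This is clear if all arrows of $W$ are injective. An interval $W$ violating the claim must end at $i$ or start at $i+1$. The first case contradicts injectivity of $W(i)\to W(i'+1)$. In the second case $W(i'+1)=0$, so $W$ is shorter than $[i,i']$. The claim follows. It gives $E_i\in{}^\perp(\mathcal A^\perp)=\mathcal A$, contradicting minimality.

If $[i,i']\in\mathcal A^\perp$, then $V(i-1)\to V(i')$ is bijective for all $V\in\mathcal A$. The same argument shows that $V(i'-1)\to V(i')$ is bijective. So $E_{i'}\in\mathcal A^\perp$, again a contradiction. Hence $i=i'$. ∎

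**Proof of Theorem B.** Homology identifies the spaces $\mathcal S(\mu)$ and $\mathcal S(\mu^*)$, their nonnegative cones, and the maps $\partial,\partial^*$. We may therefore start with a rigid lattice measure $\mu\in\mathcal M(\alpha,\beta)$ of shape $q$.

By (4), $\alpha$ is positive at every vertex. Lemma 4.1 and Theorem C give $\mathcal A$ with
$$\alpha=\sum a_i\alpha_i,\qquad\beta=\sum b_j\beta_j,\qquad a_i,b_j>0,$$
where $\alpha_i=\underline{\dim}\,V_i$ and $\beta_j=\underline{\dim}\,W_j$. Condition (4) says that $\langle\alpha,E_x\rangle>0>\langle E_x,\beta\rangle$ for $x\ne c$. So $\mathcal A$ is central by Lemma 4.2, and all $\alpha_i,\beta_j$ are monotone.

*The components.* Since $\alpha_i\circ\beta\neq0$ and $\alpha\circ\beta_j\ne0$, (K1) gives lattice measures $\nu_i\in\mathcal M(\alpha_i,\beta)$ and $\eta_j\in\mathcal M(\alpha,\beta_j)$. Comparing exit data and using rigidity, we get
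$$\mu=\sum a_i\nu_i,\qquad\mu^*=\sum b_j\eta_j^*.$$
Thus $\nu_i\in\mathcal S(\mu)$ with $\partial\nu_i=\alpha_i$, and $\eta_j^*\in\mathcal S(\mu^*)$ with $\partial^*\eta_j^*=\beta_j$. The $\alpha_i$ and $\beta_j$ form a $\mathbb Z$-basis of $\mathbb Z^n$, and $\dim\mathcal S(\mu)+\dim\mathcal S(\mu^*)=n$ by Theorem A. So the $\nu_i$ and the $\eta_j^*$ are bases of these two spaces. Each has coprime densities, because its image in $\mathbb Z^n$ is primitive.

Let $\nu=\sum c_i\nu_i\neq0$ have nonnegative integer densities. The $c_i$ are integers, since $\partial\nu\in\mathbb Z^n$. By (K1), $\partial\nu\circ\beta\ne0$, so there is a $\theta_\beta$-polystable $Z$ of dimension $\sum c_i\alpha_i$. For large $t$, Lemma 3.1(b) gives
$$Z\oplus\bigoplus V_i^{\,t-c_i}\cong\bigoplus V_i^{\,t}.$$
Hence all $c_i\ge0$. So the $\nu_i$ generate the nonnegative cone of $\mathcal S(\mu)$, and they are exactly the extremal components of $\mu$. The same argument with Lemma 3.1(a) applies to the $\eta_j^*$.

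Exceptional representations are determined by their dimension vectors. Therefore $\mathcal A$ depends only on the homology class of $\mu$.

*Injectivity.* Let $\mu'$ be rigid with the same $\mathcal A$. Its exit data are $(\sum a_i'\alpha_i,\sum b_j'\beta_j)$ with positive real coefficients. By (P), $\sum b_j'\eta_j^*$ is the dual of a measure strictly homologous to $\mu$. Give the edges of that measure the densities of $\sum a_i'\nu_i$. The result is homologous to $\mu$ and has the exit data of $\mu'$, so it equals $\mu'$.

*Surjectivity.* Let $\mathcal A$ be central. Since $q\ne0$, both $\mathcal A$ and $\mathcal A^\perp$ are nonzero. The vectors $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_j$ are then monotone.

If $\alpha(j,i-1)=\alpha(j,i)$, the arrow into $(j,i)$ is bijective in every simple object of $\mathcal A$. Then $E_{(j,i)}\in\mathcal A^\perp$, which is excluded. Similarly, $\beta(j,i)=\beta(j,i+1)$ would give $E_{(j,i)}\in\mathcal A$. So (4) holds.

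By Theorem C, $\alpha\circ\beta=1$. Now (K1) and Lemma 4.1 give a rigid measure of shape $q$, and its subcategory is $\mathcal A$. ∎

**Corollary 4.3.** *For $q\neq0$, the number $N(q)$ of homology classes of rigid measures of shape $q$ is finite if and only if $T_q$ is a Dynkin quiver. In that case*
$$N(q)=\sum_{0\le k_j\le q_j}\operatorname{Cat}(T_{q-k})\prod_{j=1}^3(-1)^{k_j}\binom{2q_j+1-k_j}{k_j},$$
*where $\operatorname{Cat}$ is the Coxeter–Catalan number. For example:*

| $q$ | $(1,1,1)$ | $(1,1,2)$ | $(1,2,2)$ | $(1,2,3)$ | $(1,2,4)$ |
|---|---|---|---|---|---|
| $T_q$ | $D_4$ | $D_5$ | $E_6$ | $E_7$ | $E_8$ |
| $N(q)$ | 10 | 20 | 134 | 716 | 5767 |

*Proof.* A Dynkin quiver $T$ has $\operatorname{Cat}(T)$ exceptional subcategories [IT]. We apply inclusion–exclusion to Lemma 4.2. For sets $I,J$ of arm vertices, we count the $\mathcal A$ with $E_x\in\mathcal A$ for $x\in I$ and $E_x\in\mathcal A^\perp$ for $x\in J$.

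There are none unless $I\cap J=\emptyset$ and no arrow goes from $I$ to $J$. Pair each vertex of $I$ with its outgoing arrow, and each vertex of $J$ with its incoming arrow. On arm $j$, the $q_j+1$ arrows (including the formal one) and the $q_j$ vertices alternate along a path with $2q_j+1$ nodes. The condition says that our pairs form a matching in this path. There are $\binom{2q_j+1-k_j}{k_j}$ matchings of size $k_j$.

For such $I,J$, the map $\mathcal A\mapsto\mathcal A\cap E_I^\perp$ is a bijection onto the exceptional subcategories of $E_I^\perp\cap{}^\perp E_J$, where $E_I=\bigoplus_{x\in I}E_x$. Its inverse adjoins $E_I$. The category $E_I^\perp\cap{}^\perp E_J$ consists of the representations whose matched arrows are bijective, so it is equivalent to $\operatorname{rep}T_{q-k}$. This proves the formula.

Suppose now that $T_q$ is not Dynkin. The preprojective representations $\tau^{-t}P(c)$ generate distinct exceptional subcategories $\mathcal A_t$. Each $E_{(j,i)}=\tau^{i-1}E_{(j,1)}$ is preinjective, so it lies in no $\mathcal A_t$. Also
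$$\operatorname{Hom}(\tau^{-t}P(c),E_x)\cong(\tau^tE_x)(c).$$
This is nonzero for large $t$, because the $\tau^tE_x$ are distinct indecomposables and there are only finitely many intervals. So $\mathcal A_t$ is central for all large $t$. ∎

## 5. Proof of Theorem D

*Normalization.* If $\lambda^j$ has a full first row, delete it, append a zero part, and lower $d'$ by one. This leaves $\mathcal U$ unchanged and multiplies $U_j'$ by $\zeta_\omega^{-1}$. A full first column is treated symmetrically. So we may assume that the distinct parts of $\lambda^j$ are
$$r>x_{j,1}>\dots>x_{j,p_j}=0.$$
Let $T$ be the star quiver with $m$ arms of lengths $p_j-1$. Let $\alpha(j,i)$ be the number of parts of $\lambda^j$ that are at least $x_{j,i}$, and put $\beta(j,i)=r-x_{j,i}$. Thus $\alpha(c)=\omega$ and $\beta(c)=r$. The transpose of $\lambda^j$ has the part $\alpha(j,i-1)$ with multiplicity $\beta(j,i)-\beta(j,i-1)$, for $1\le i\le p_j$.

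*Parabolic bundles.* Let $\mathbb X$ be a weighted projective line with weights $p_1,\dots,p_m$. A vector bundle on $\mathbb X$ is a bundle on $\mathbb P^1$ with an increasing $p_j$-step flag in the fibre at the $j$-th marked point; see [CB2]. Its class is $(\gamma,e)$, where $\gamma$ is the vector on $T$ recording the rank and the flag dimensions, and $e$ is the degree. So $K_0(\mathbb X)$ has rank
$$n=2+\sum_j(p_j-1).$$
Riemann–Roch for the sheaf of flag-preserving maps gives
$$\langle(\gamma,e),(\gamma',e')\rangle=\langle\gamma,\gamma'\rangle_T+\gamma(c)e'-\gamma'(c)e.$$
Put $\hat\alpha=(\alpha,-d')$ and $\hat\beta=(\beta,d-r)$. Then $\langle\hat\alpha,\hat\beta\rangle=d\omega+d'r-\sum|\lambda^j|=0$. Writing $g_{j,i}=\gamma(j,i)-\gamma(j,i-1)$, we find
$$\begin{aligned}
\theta_{\hat\beta}(\gamma,e)&=re+\sum_{j,i}x_{j,i}\,g_{j,i}-d\,\gamma(c),\\
\theta^{\hat\alpha}(\gamma,e)&=\omega e-\sum_{j,i}\alpha(j,i-1)\,g_{j,i}+(\omega+d')\gamma(c).
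\end{aligned}$$

The simple sheaves have the classes in the following table, where $\epsilon_{j,i}$ is a unit vector and $i<p_j$.

| class | $\theta_{\hat\beta}$ | $\theta^{\hat\alpha}$ |
|---|---|---|
| $(0,1)$ | $r$ | $\omega$ |
| $(\epsilon_{j,i},0)$ | $x_{j,i}-x_{j,i+1}$ | $\alpha(j,i)-\alpha(j,i-1)$ |
| $(-\sum_i\epsilon_{j,i},1)$ | $r-x_{j,1}$ | $\omega-\alpha(j,p_j-1)$ |

All these values are positive. So for either form, semistable sheaves are bundles, and it suffices to test subbundles with their induced flags. Therefore:

* $\theta_{\hat\beta}$-stability is parabolic stability with weights $x_{j,i}/r$ and slope $d/r$;
* $\theta^{\hat\alpha}$-stability is parabolic stability with weights $-\alpha(j,i-1)/\omega$ and slope $-1-d'/\omega$.

*Unitary tuples.* We use the Mehta–Seshadri theorem [MS, Si] in the following form. Fix weights that, at each marked point, decrease strictly along the flag and differ by less than 1. Then isomorphism classes of polystable parabolic bundles of slope $s$ on $\mathbb P^1$ correspond bijectively to equivalence classes of unitary tuples with product $e^{2\pi is}I$ and eigenvalues $e^{2\pi i(\text{weight})}$. The multiplicities are the $g_{j,i}$, and stable summands correspond to irreducible summands. The usual statement has $s=0$; the general case follows by twisting with a parabolic line bundle.

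Hence $\mathcal U$ is the set of $\theta_{\hat\beta}$-polystable objects of class $\hat\alpha$. After complex conjugation, $\mathcal U'$ is the set of $\theta^{\hat\alpha}$-polystable objects of class $\hat\beta$.

If $\mathcal U=\{U\}$, Proposition 3.2 applies with $k=\operatorname{irr}(U)$. It writes $\hat\beta$ as a combination of all $n-k$ classes $[W_j]$ with positive coefficients. By Lemma 3.1(a), $\mathcal U'$ is a single point $U'$ with $\operatorname{irr}(U')=n-k$. ∎

## References

[AB] C. Angiuli, H. Bercovici, *The number of extremal components of a rigid measure*, arXiv:1003.0394.

[BCDLT] H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin, *Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor*, J. Funct. Anal. 258 (2010).

[Be] P. Belkale, *Rigid local systems and the multiplicative eigenvalue problem*, Ann. of Math. 195 (2022); arXiv:2005.12457.

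[BK] P. Belkale, J. Kiers, *Extremal rays in the Hermitian eigenvalue problem for arbitrary types*, arXiv:1803.03350.

[BL] H. Bercovici, W. S. Li, *The enumeration of extreme rigid honeycombs*, arXiv:2004.05736.

[BLT] H. Bercovici, W. S. Li, D. Timotin, *A family of reductions for Schubert intersection problems*, J. Algebraic Combin. 33 (2011).

[Bo] A. Bondal, *Representations of associative algebras and coherent sheaves*, Math. USSR-Izv. 34 (1990).

[CB1] W. Crawley-Boevey, *Exceptional sequences of representations of quivers*, CMS Conf. Proc. 14 (1993).

[CB2] W. Crawley-Boevey, *Kac's theorem for weighted projective lines*, J. Eur. Math. Soc. 12 (2010).

[Ch] C. Chindris, *Cluster fans, stability conditions, and domains of semi-invariants*, arXiv:0811.1290.

[DW1] H. Derksen, J. Weyman, *Semi-invariants of quivers and saturation for Littlewood–Richardson coefficients*, J. Amer. Math. Soc. 13 (2000).

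[DW2] H. Derksen, J. Weyman, *The combinatorics of quiver representations*, Ann. Inst. Fourier 61 (2011); arXiv:math/0608288.

[GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).

[IT] C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).

[Ki] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).

[KT] A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[KTW] A. Knutson, T. Tao, C. Woodward, *The honeycomb model of $GL_n(\mathbb C)$ tensor products II*, J. Amer. Math. Soc. 17 (2004).

[Me] H. Meltzer, *Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines*, Mem. Amer. Math. Soc. 171 (2004).

[MS] V. Mehta, C. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. 248 (1980).

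[Sc] A. Schofield, *Semi-invariants of quivers*, J. London Math. Soc. 43 (1991).

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[ST] D. Speyer, H. Thomas, *Acyclic cluster algebras revisited*, arXiv:1203.0277.
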